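\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\hgt}{ht}
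\DeclareMathOperator{\rk}{rk}

\title[Intersections of resonant quadrics]{Dimension and integer points\\ of intersections of resonant quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The resonances of a Feynman diagram of order $N$ for the cubic Schr\"odinger equation on a $d$-dimensional torus form an intersection of quadrics. Vl\u{a}du\c{t} conjectured that certain linear sections of it have the expected dimension. In characteristic different from $2$, we compute the largest possible dimension of these sections, and we deduce that the conjecture holds if and only if $N\le d+2$. The conjecture was designed to give a bound on the number of non-degenerate integer points, which was known for $N\le 4$. We prove this bound unconditionally for every $N$. In the irreducible case we improve it by a power, and the new exponent is optimal when $d=3$.
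\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Resonances between Fourier modes govern the long time behaviour of weakly nonlinear waves. For the cubic Schr\"odinger equation on a torus, four wave vectors with $s_1+s_2=s_3+s_4$ are resonant when $(s_1-s_4)\cdot(s_2-s_4)=0$, and the resonance is trivial when one of the two factors vanishes. A term of order $N$ in the perturbative expansion of the energy spectrum involves $N$ such conditions at once. The diagram technique of \cite{DK} encodes them in a skew-symmetric matrix, and leads to the following varieties, studied in \cite{DKMV} and \cite{Vl}.

\begin{definition}\label{def: Q}
Let $\K$ be an algebraically closed field and let $N,d\ge 2$. For $u,w\in\K^d$, write $u\cdot w=u_1w_1+\dots+u_dw_d$. Let $\alpha$ be a skew-symmetric $N\times N$ matrix over $\K$, with zero diagonal. For $z=(z_1,\dots,z_N)\in(\K^d)^N$ set
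\[
y_j=\sum_{k=1}^N\alpha_{jk}z_k\qquad\text{and}\qquad\omega_j(z)=z_j\cdot y_j .
\]
The \emph{resonant set} of $\alpha$ and its \emph{non-degenerate locus} are
\[
Q=\{z\mid \omega_1(z)=\dots=\omega_N(z)=0\},\qquad
Q^\circ=\{z\in Q\mid z_j\ne0\text{ and }y_j\neq 0\text{ for every }j\}.
\]
A pair $(a,b)$ of non-zero vectors of $\K^d$ is \emph{admissible} if $a\cdot b=0$. For such a pair, let
\[
Q(a,b)=\{z\in Q\mid z_1=a,\ y_1=b\}\qquad\text{and}\qquad Q^\circ(a,b)=Q(a,b)\cap Q^\circ .
\]
\end{definition}

The \emph{graph} of $\alpha$ has vertices $1,\dots,N$, and an edge between $j$ and $k$ when $\alpha_{jk}\neq0$. We say that $\alpha$ is \emph{irreducible} if its graph is connected. The matrices arising from diagrams have entries in $\{-1,0,1\}$; we call a skew-symmetric matrix with this property a \emph{sign matrix}.

In order to let the period $L$ of the torus go to infinity, Dymov, Kuksin, Maiocchi and Vl\u{a}du\c{t} \cite{DKMV} need to know that, for $d\ge3$ and for a rapidly decaying function $\Phi$, the sums
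\begin{equation}\label{eq: sums}
S_{L,N}(\Phi)=L^{N(1-d)}\sum_{z\in Q^\circ\cap(L^{-1}\Z^d)^N}\Phi(z)
\end{equation}
stay bounded. When $N=2$ there is only one quadric, and the circle method of Heath-Brown \cite{HB} gives an asymptotic formula. Boundedness is also known for $N=3$ and $N=4$, see \cite[Section 3]{DKMV} and \cite[Proposition 2.3 and Theorem 3.2]{Vl}. Accordingly, \cite[Theorem C]{DKMV} controls the expansion up to order four, and its extension to all orders is left there as a conjecture. The circle method for systems of forms \cite{Bir,RM} does not reach large $N$. It requires the ranks of the forms to be large compared with their number, whereas $\omega_j$ has rank at most $2d$.

Vl\u{a}du\c{t} reduced the problem to a question in algebraic geometry. The fiber $Q(a,b)$ is cut out by $N-2$ equations in an affine space of dimension $(N-2)d$, and he predicted that these equations always intersect properly.

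\begin{conjecture}[{\cite[Main conjecture]{Vl}}]\label{conj: vladut}
Let $\alpha$ be an irreducible sign matrix and let $(a,b)$ be admissible. Then $\dim Q(a,b)=(N-2)(d-1)$.\footnote{The displayed formula in \cite{Vl} reads $(N-2)d$, which is the dimension of the ambient space. The sentence following it, the proof of \cite[Proposition 2.3]{Vl} and the use of the conjecture in \cite[Section 3]{Vl} show that codimension $N-2$ is intended.}
\end{conjecture}

By \cite[Theorem 3.2]{Vl}, Conjecture \ref{conj: vladut} implies that the sums \eqref{eq: sums} are bounded. The conjecture is proved for $N\le 4$ in \cite[Proposition 2.3]{Vl}. Our first result decides it for every pair $(N,d)$.

\begin{theorem}\label{thm: main}
Assume that $\operatorname{char}\K\neq2$. If $\alpha$ is irreducible and $(a,b)$ is admissible, then
\[
\dim Q(a,b)\le (N-2)d-\min\{N-2,d\}.
\]
For all $N$ and $d$, there is an irreducible sign matrix for which equality holds at every admissible pair. In particular, Conjecture \ref{conj: vladut} holds for $(N,d)$ if and only if $N\le d+2$.
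\end{theorem}

The counterexamples for $N\ge d+3$ are valid in every characteristic. Their excess dimension comes from points outside $Q^\circ$, which do not contribute to \eqref{eq: sums}. One could therefore hope to repair the conjecture by replacing $Q$ with $Q^\circ$. This is not possible, and the excess can grow linearly in $N$.

\begin{theorem}\label{thm: nondegenerate}
If $\alpha$ is irreducible and $(a,b)$ is admissible, then
\[
\dim Q^\circ(a,b)\le (N-2)(d-1)+\lfloor N/2\rfloor-1 .
\]
For every even $N\ge 8$, there is an irreducible sign matrix such that, at every admissible pair,
\[
\dim Q^\circ(a,b)\ge (N-2)(d-1)+N/2-1-2d .
\]
\end{theorem}

Nevertheless, the arithmetic consequence of Conjecture \ref{conj: vladut} is true, and it can be strengthened. Let $|\cdot|$ be the maximum norm. If $\alpha$ has integer entries, let $M_\alpha(R)$ be the number of integer points $z\in Q^\circ$ with $|z|\le R$.

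\begin{theorem}\label{thm: count}
Let $\alpha$ be a skew-symmetric integer matrix, let $R\ge2$ and let $\eps>0$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $d\ge3$, then $M_\alpha(R)\ll R^{N(d-1)}$. If $d=2$, then $M_\alpha(R)\ll R^N(\log R)^{\lfloor N/2\rfloor}$.
\item If $d\ge3$, $N\ge3$ and $\alpha$ is irreducible, then $M_\alpha(R)\ll R^{N(d-1)-1+\eps}$.
\end{enumerate}
The implied constants depend only on $\alpha$, $d$ and, in (ii), on $\eps$.
\end{theorem}

The exponent $N(d-1)-1$ is optimal for $d=3$ and every $N\ge3$, as well as for $N=3$ and every $d\ge3$, see Example \ref{example: star}. The following corollary removes the hypothesis from \cite[Theorem 3.2]{Vl}.

\begin{corollary}\label{corol: sums}
Let $d\ge3$ and let $\alpha$ be a sign matrix. Suppose that $|\Phi(z)|\le \max\{1,|z|\}^{-r}$ on $\bbR^{dN}$ for some $r>N(d-1)$. Then $|S_{L,N}(\Phi)|\le C(N,d,r)$ for every $L\ge2$. If the graph of $\alpha$ has a connected component with at least three vertices, then $|S_{L,N}(\Phi)|\le C(N,d,r,\eps)L^{-1+\eps}$ for every $\eps>0$.
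\end{corollary}

The proof of Theorem \ref{thm: main} starts from an observation familiar from the work of Birch \cite{Bir}: a component of excess dimension is covered by critical loci of linear combinations of the equations. Only combinations of very low rank have a large critical locus, and Lemma \ref{lemma: low rank} shows that there are finitely many of them up to scaling. For Theorems \ref{thm: nondegenerate} and \ref{thm: count} we choose the pairs $(z_j,y_j)$ one at a time, and we record the linear relations among them in a rank profile. Counting the first pair $(z_1,y_1)$ separately is an idea of \cite{DKMV,Vl}. We iterate it, instead of bounding the remaining variables through the dimension of the fiber.

\subsection*{Outlook and future work}
For $d\ge4$ and $N\ge4$ we do not know the best exponent in Theorem \ref{thm: count}(ii). By Example \ref{example: star} it is at least $N(d-1)-\min\{N,d\}+2$, and we expect this value to be correct.

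Theorem \ref{thm: main} gives the largest dimension as $\alpha$ varies. It would be interesting to have a formula for an individual matrix. Examples \ref{example: bipartite} and \ref{example: matching} suggest that it should involve the ways of writing $\alpha$ as a block diagonal matrix plus a matrix of small rank. We also leave open the upper bound of Theorem \ref{thm: main} in characteristic $2$.

Finally, Corollary \ref{corol: sums} supplies the estimate on which the applications to wave turbulence outlined in \cite[Section 5]{Vl} are based. We do not carry out their analytic part here.

\section{Preliminaries}\label{sec: preliminaries}

In this section we fix the notation and we describe the equations of $Q(a,b)$. Then we introduce rank profiles, which are used in Sections \ref{sec: nondegenerate} and \ref{sec: integer points}.

Let $x_1,\dots,x_N$ be the coordinates on $\K^N$. For a linear form $\ell=\sum c_jx_j$ and $z\in(\K^d)^N$, write $\ell(z)=\sum c_jz_j\in\K^d$. Set
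\[
\xi_j=\sum_k\alpha_{jk}x_k\qquad\text{and}\qquad E_j=\langle x_j,\xi_j\rangle,
\]
so that $z_j=x_j(z)$ and $y_j=\xi_j(z)$. If $\alpha$ is irreducible, then $\xi_j$ is non-zero and does not involve $x_j$, hence $\dim E_j=2$.

Assume that $\alpha$ is irreducible. After renumbering the indices $2,\dots,N$, we may assume $\alpha_{1N}\neq0$. Then $z_2,\dots,z_{N-1}$ are coordinates on the affine space
\[
A(a,b)=\{z\in(\K^d)^N\mid z_1=a,\ y_1=b\}.
\]

\begin{lemma}\label{lemma: lower bound}
If $\alpha$ is irreducible and $(a,b)$ is admissible, then $Q(a,b)$ is non-empty, and each of its components has codimension at most $N-2$ in $A(a,b)$.
\end{lemma}
\begin{proof}
By skew-symmetry $\omega_1+\dots+\omega_N=0$, and $\omega_1=a\cdot b=0$ on $A(a,b)$. Hence $Q(a,b)$ is defined in $A(a,b)$ by $\omega_2,\dots,\omega_{N-1}$. These polynomials vanish at the point $z_2=\dots=z_{N-1}=0$. The bound on the codimension is Krull's theorem.
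\end{proof}

\begin{definition}\label{def: profile}
Let $F$ be a space of linear forms on $\K^N$ and let $j_1,\dots,j_N$ be an ordering of $1,\dots,N$. Set $F_0=F$ and $F_i=F_{i-1}+E_{j_i}$. The \emph{rank of the $i$-th step} is $r_i=\dim F_i-\dim F_{i-1}$, and $(r_1,\dots,r_N)$ is the \emph{rank profile} of the ordering relative to $F$. When $F$ is not mentioned, we take $F=0$.
\end{definition}

Since $F_N$ contains all the coordinates, we have
\begin{equation}\label{eq: sum of ranks}
r_i\in\{0,1,2\}\qquad\text{and}\qquad r_1+\dots+r_N=N-\dim F .
\end{equation}

\begin{lemma}\label{lemma: steps}
Let $j=j_i$. Consider the points $z\in Q^\circ$ for which the vectors $\ell(z)$, with $\ell\in F_{i-1}$, take prescribed values.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $r_i=0$, then the pair $(z_j,y_j)$ is determined.
\item If $r_i=1$, choose $(\lambda,\mu)\neq(0,0)$ with $\lambda x_j+\mu\xi_j\in F_{i-1}$. Then $p=\lambda z_j+\mu y_j$ is determined, and one of the following holds:
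\begin{enumerate}[label=(\alph*)]
\item $\lambda\mu=0$, one of $z_j,y_j$ is a determined non-zero vector, and the other one lies in the hyperplane orthogonal to it;
\item $\lambda\mu\neq0$, the vector $z_j$ lies on the quadric $z_j\cdot(\lambda z_j-p)=0$, and it determines $y_j$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
If $r_i=0$, then $x_j,\xi_j\in F_{i-1}$. If $r_i=1$, then $x_j$ and $\xi_j$ are linearly dependent modulo $F_{i-1}$, so $(\lambda,\mu)$ exists. If $\lambda\mu=0$, then $p$ determines one of the two vectors, which is non-zero because $z\in Q^\circ$, and we use $z_j\cdot y_j=0$. If $\lambda\mu\neq0$, we substitute $y_j=(p-\lambda z_j)/\mu$ in $z_j\cdot y_j=0$.
\end{proof}

\section{Critical loci and dimension of the fibers}\label{sec: fibers}

In this section we prove Theorem \ref{thm: main}. We begin with the matrices for which the bound is attained.

\begin{example}\label{example: bipartite}
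Let $N\ge3$. Set $\alpha_{ij}=-\alpha_{ji}=1$ for $i\in\{1,2\}$ and $j\ge3$, and let all other entries be zero. This is an irreducible sign matrix, and
\[
y_1=y_2=z_3+\dots+z_N,\qquad y_3=\dots=y_N=-(z_1+z_2).
\]
Let $(a,b)$ be admissible and let $z\in A(a,b)$ satisfy $z_2=-a$. Then $\omega_1(z)=-\omega_2(z)=a\cdot b=0$, and $y_j=0$ for $j\ge3$. Hence $Q(a,b)$ contains an affine subspace of codimension $d$ in $A(a,b)$. When $N\ge d+3$, this contradicts Conjecture \ref{conj: vladut}, in any characteristic.
\end{example}

\begin{remark}
It is stated without proof in \cite[Section 2, Remark I]{Vl} that the conjecture can be confirmed for $N=5$ and $N=6$. By Theorem \ref{thm: main}, this statement needs the restrictions $d\ge3$ and $d\ge4$ respectively.
\end{remark}

\subsection{Combinations of low rank}
For the rest of this section, $\operatorname{char}\K\neq2$, the matrix $\alpha$ is irreducible with $\alpha_{1N}\neq0$, and $A=A(a,b)$ for an admissible pair $(a,b)$. Let
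\[
\calN=\{j\mid\alpha_{1j}\neq0\}\qquad\text{and}\qquad\calF=\{2,\dots,N\}\setminus\calN .
\]
If $D$ is an invertible diagonal matrix with $D_{11}=1$, then the substitution $z=Dz'$ turns the quadrics of $\alpha$ into those of $D\alpha D$, and it preserves $z_1$ and $y_1$. So we may assume $\alpha_{1j}=1$ for every $j\in\calN$, that is, $\xi_1=\sum_{j\in\calN}x_j$.

Let $T=\{t\in\K^N\mid t_1=t_N=0\}$. For $t\in T$, let $f_t$ be the restriction of $\sum_jt_j\omega_j$ to $A$. Explicitly,
\begin{equation}\label{eq: ft}
f_t(z)=\sum_{2\le j<k\le N}(t_j-t_k)\alpha_{jk}\,z_j\cdot z_k-\sum_{j\in\calN}t_j\,a\cdot z_j .
\end{equation}
Consider the quadratic form
\[
q_t=\sum_{2\le j<k\le N}(t_j-t_k)\alpha_{jk}\,x_jx_k
\]
in the scalar variables $x_2,\dots,x_N$, and let $\rk(t)$ be the rank of its restriction to the hyperplane $\xi_1=0$. The quadratic part of $f_t$ is the orthogonal sum of $d$ copies of this restriction. Therefore the critical locus
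\[
\Crit(t)=\{z\in A\mid \text{the differential of $f_t$ vanishes at $z$}\}
\]
is either empty or an affine subspace of codimension $d\cdot\rk(t)$ in $A$.

\begin{lemma}\label{lemma: low rank}
\leavevmode
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $t\in T$ satisfies $\rk(t)=0$ and $\Crit(t)\neq\emptyset$, then $t=0$.
\item There are only finitely many $[t]\in\bbP T$ such that $\rk(t)=1$ and $\Crit(t)\ne\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $\rk(t)\le1$ and let $z\in\Crit(t)$. The restriction of $q_t$ to $\xi_1=0$ is a square, so
\[
q_t=\ell^2+\xi_1m
\]
for some linear forms $\ell=\sum_{j\ge2}s_jx_j$ and $m=\sum_{j\ge2}m_jx_j$. We may take $s_N=0$, and then $\ell=0$ if and only if $\rk(t)=0$. No square of a variable appears in $q_t$. Hence $s_j=0$ for $j\in\calF$, and $m_j=-s_j^2$ for $j\in\calN$. Comparing the remaining coefficients, we obtain
\begin{equation}\label{eq: coefficients}
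(t_j-t_k)\alpha_{jk}=
\begin{cases}
-(s_j-s_k)^2&\text{if }j,k\in\calN,\\
m_k&\text{if }j\in\calN\text{ and }k\in\calF,\\
0&\text{if }j,k\in\calF .
\end{cases}
\end{equation}
Since $\xi_1$ takes the value $b$ on $A$, formula \eqref{eq: ft} becomes
\[
f_t=\ell(z)\cdot\ell(z)+\sum_{k\in\calF}m_k\,b\cdot z_k-\sum_{j\in\calN}(s_j^2\,b+t_j\,a)\cdot z_j .
\]
As $s_N=t_N=0$, this expression involves only the coordinates $z_2,\dots,z_{N-1}$ of $A$. At the critical point $z$ we get
\begin{equation}\label{eq: critical}
m_k\,b=0\quad\text{for }k\in\calF,\qquad\qquad 2s_j\,\ell(z)=s_j^2\,b+t_j\,a\quad\text{for }j\in\calN ,
\end{equation}
where the equation for $j=N$ holds trivially.

We claim that $s=(s_j)_{j\in\calN}$ determines $t$. Let $j\in\calN$. If $s_j=0$, then \eqref{eq: critical} gives $t_j=0$, because $a\neq0$. If $s_j\neq0$, then \eqref{eq: coefficients} for the pair $j,N$ gives $\alpha_{jN}\ne0$ and $t_j=-s_j^2/\alpha_{jN}$. Since $b\neq0$, we have $m_k=0$ for every $k\in\calF$. By \eqref{eq: coefficients}, the vector $t$ takes the same value at the two ends of every edge having an end in $\calF$. Now let $k\in\calF$, and fix a path from $k$ to $1$ in the graph of $\alpha$. This path stays in $\calF$ until it reaches some $j\in\calN$, so $t_k=t_j$. This proves the claim. The formulas also show that $s=0$ implies $t=0$, which is statement (i), and that proportional vectors $s$ give proportional vectors $t$.

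To prove (ii), it remains to show that there are finitely many possibilities for $s\ne0$ up to scaling. Choose $j\in\calN$ with $s_j\neq0$, and let $k\in\calN$ satisfy $s_k\notin\{0,s_j\}$. Then $s_j,s_k,s_N$ are distinct, so $\alpha_{jk},\alpha_{kN},\alpha_{Nj}$ are non-zero by \eqref{eq: coefficients}. The differences $t_j-t_k$, $t_k-t_N$ and $t_N-t_j$ add up to zero. Hence, again by \eqref{eq: coefficients}, the ratio $\theta=s_k/s_j$ satisfies
\[
\frac{(1-\theta)^2}{\alpha_{jk}}+\frac{\theta^2}{\alpha_{kN}}+\frac{1}{\alpha_{Nj}}=0 .
\]
The coefficient of $\theta$ is $-2/\alpha_{jk}\neq0$, so this equation has at most two solutions. Thus every ratio $s_k/s_j$ belongs to a finite set depending only on $\alpha$.
\end{proof}

\subsection{Dimension of the fibers}
We can now bound the dimension of every component of $Q(a,b)$.

\begin{proof}[Proof of Theorem \ref{thm: main}]
Set $n=\min\{N-2,d\}$, and suppose that $Q(a,b)$ has an irreducible component $Y$ of codimension $c<n$ in $A$. Since $\dim T=N-2$, we can fix a subspace $T'\subseteq T$ of dimension $n$. Let $z$ be a smooth point of the reduced variety $Y$. Every $f_t$ vanishes on $Y$, so its differential at $z$ lies in the conormal space of $Y$, which has dimension $c$. As $c<\dim T'$, there is a non-zero $t\in T'$ with $z\in\Crit(t)$. Hence a dense subset of $Y$ is contained in
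\[
\bigcup_{[t]\in\bbP T'}\Crit(t).
\]
By Lemma \ref{lemma: low rank}, the points $[t]$ with $\rk(t)\le1$ contribute finitely many affine subspaces of codimension $d$. The remaining points form a family of dimension at most $n-1$, and their critical loci have codimension at least $2d$. So they contribute a constructible set of codimension at least $2d-(n-1)>d$. We deduce $c\ge d\ge n$, a contradiction. This proves the inequality.

If $N\le d+2$, then equality holds for every irreducible $\alpha$ by Lemma \ref{lemma: lower bound}, and Conjecture \ref{conj: vladut} is true. If $N\ge d+3$, then equality holds for the matrix of Example \ref{example: bipartite}, and Conjecture \ref{conj: vladut} is false.
\end{proof}

\section{Dimension of the non-degenerate locus}\label{sec: nondegenerate}

In this section we prove Theorem \ref{thm: nondegenerate}, in arbitrary characteristic. The lower bound comes from a block diagonal matrix which is made irreducible by a perturbation of rank two.

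\begin{example}\label{example: matching}
Let $N=2h$ with $h\ge4$, and let $I=\{2,3\}$ and $J=\{1,4,5,\dots,h\}$. Set $\alpha_{i,h+i}=1$ for $1\le i\le h$, and $\alpha_{ij}=1$ for $i\in I$ and $j\in J$. Complete by skew-symmetry, and let all other entries be zero. This is an irreducible sign matrix. If
\begin{equation}\label{eq: kernel}
\sum_{i\in I}z_i=\sum_{j\in J}z_j=0,
\end{equation}
then $y_i=z_{h+i}$ and $y_{h+i}=-z_i$ for $1\le i\le h$.

Let $(a,b)$ be admissible and set $z_1=a$ and $z_{h+1}=b$. The tuples $(z_2,\dots,z_h)$ of non-zero vectors satisfying \eqref{eq: kernel} form a non-empty open subset of an affine space of dimension $(h-3)d$. For each $i\in\{2,\dots,h\}$, let $z_{h+i}$ be any non-zero vector orthogonal to $z_i$. All the points obtained in this way belong to $Q^\circ(a,b)$. Therefore
\[
\dim Q^\circ(a,b)\ge(h-3)d+(h-1)(d-1)=(N-2)(d-1)+h-1-2d .
\]
This exceeds $(N-2)(d-1)$ as soon as $N\ge4d+4$.
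\end{example}

\begin{proof}[Proof of Theorem \ref{thm: nondegenerate}]
The second statement is Example \ref{example: matching}. For the first one, assume that $Q^\circ(a,b)$ is non-empty, and let $(r_1,\dots,r_N)$ be the rank profile of the ordering $1,\dots,N$. Then $r_1=2$ and $r_2+\dots+r_N=N-2$. Let $X_i$ be the image of $Q^\circ(a,b)$ under the map $z\mapsto(z_1,y_1,\dots,z_i,y_i)$. This is a constructible set, $X_1$ is a point, and $X_N\cong Q^\circ(a,b)$.

If $r_i\le1$, then the fibers of $X_i\to X_{i-1}$ have dimension at most $r_i(d-1)$ by Lemma \ref{lemma: steps}. If $r_i=2$, then they are contained in the quadric $z_i\cdot y_i=0$, which has dimension $r_i(d-1)+1$. The latter case occurs for at most $\lfloor N/2\rfloor-1$ indices $i\ge2$. Adding these bounds concludes the proof.
\end{proof}

\section{Integer points of the non-degenerate locus}\label{sec: integer points}

In this section we prove Theorem \ref{thm: count} and Corollary \ref{corol: sums}. We have just seen that excess dimension can only come from steps of rank two. Such steps are harmless in the count: for $d\ge3$, the quadric $u\cdot w=0$ has dimension $2d-1$, but only $O(R^{2d-2})$ integer points of norm at most $R$.

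From now on $\alpha$ has integer entries, spaces of linear forms are defined over $\bbQ$, and $R\ge2$. We assume $0<\eps<1$, as we may.

\subsection{Hyperplanes and quadrics}
We record some elementary estimates. They are standard, but we include the proofs because we need them to be uniform in the coefficients. In the next two lemmas, all unknown vectors lie in $\Z^d$ and have norm at most $R$. The \emph{height} of a non-zero vector $u\in\Z^d$ is $\hgt(u)=|u|/\gcd(u_1,\dots,u_d)$.

\begin{lemma}\label{lemma: pairs}
The following bounds hold, with implied constants depending only on $d$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $0<|u|\le R$, then $u\cdot w=0$ has $O(R^{d-1}/\hgt(u))$ solutions $w$.
\item If $1\le H\le R$, then there are $O(H^{d-2}R^d)$ pairs $(u,w)$ with $u\neq0$, $H\le\hgt(u)<2H$ and $u\cdot w=0$.
\item The number of pairs $(u,w)$ with $u\neq0$ and $u\cdot w=0$ is $O(R^{2d-2})$ if $d\ge3$, and $O(R^2\log R)$ if $d=2$.
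\end{enumerate}
\end{lemma}
\begin{proof}
For (i), we may assume that $u$ is primitive and $u_d=|u|=h$. Then $w$ is determined by $(w_1,\dots,w_{d-1})$, which satisfies $u_1w_1+\dots+u_{d-1}w_{d-1}\equiv0\pmod h$. Since $u$ is primitive, this congruence has $h^{d-2}$ solutions modulo $h$. Since $h\le R$, each of them has $O((R/h)^{d-1})$ lifts of norm at most $R$.

There are $O(H^d)$ primitive vectors with norm in $[H,2H)$, and each has $O(R/H)$ non-zero multiples of norm at most $R$. Together with (i), this gives (ii). Summing (ii) over the powers of two up to $R$ gives (iii).
\end{proof}

\begin{lemma}\label{lemma: quadrics}
Let $c,e\in\Z$ and $g,g'\in\Z^d$ have norm at most $R^\kappa$. The following bounds hold, with implied constants depending only on $d$, $\kappa$ and $\eps$.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $c\neq0$, then $c\,w\cdot w+g\cdot w=e$ has $O(R^{d-2+\eps})$ solutions $w$.
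\item If $c\ne0$, $d\ge3$ and $0<|u|\le R$, then $O(R^{d-3+\eps})$ of these solutions satisfy $u\cdot w=0$.
\item If $d\ge3$ and $(g,g')\neq(0,0)$, then the system $u\cdot w=0$, $g\cdot u+g'\cdot w=e$ has $O(R^{2d-3+\eps})$ solutions $(u,w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the classical bound $\tau(n)\ll_\delta n^\delta$, valid for every $\delta>0$, for the number of divisors of $n$.

Consider a quadratic equation in two integer unknowns, with definite quadratic part and with integer coefficients of size $R^{O(1)}$. Completing the squares, we inject its solutions into those of an equation $X^2+DY^2=n$, where $D\ge1$ and $|n|\le R^{O(1)}$. If $n\le0$, there is at most one solution. If $n>0$, there are at most $6\tau(n)$, because the ring of integers of $\bbQ(\sqrt{-D})$ has at most $\tau(n)$ ideals of norm $n$ and at most six units. So such an equation has $O(R^\eps)$ solutions.

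Statement (i) follows by fixing $w_3,\dots,w_d$. For (ii), assume $u_1\neq0$, fix $w_4,\dots,w_d$, and eliminate $w_1$ using $u\cdot w=0$. After multiplying by $u_1^2$, we obtain an equation in $w_2,w_3$ whose quadratic part
\[
c\,\bigl((u_2w_2+u_3w_3)^2+u_1^2(w_2^2+w_3^2)\bigr)
\]
is definite.

For (iii), by symmetry we may assume $g_1'\neq0$. Fix the $2d-3$ variables $u_1,u_3,\dots,u_d$ and $w_3,\dots,w_d$, and set
\[
e'=e-g_1u_1-\sum_{l\ge3}(g_lu_l+g_l'w_l).
\]
The linear equation reads $g_1'w_1=e'-g_2u_2-g_2'w_2$. Eliminating $w_1$ from $u\cdot w=0$, we get
\[
(g_1'u_2-g_2'u_1)(g_1'w_2-g_2u_1)=\Delta,\qquad\text{where}\quad
\Delta=g_2g_2'u_1^2-g_1'u_1e'-(g_1')^2\sum_{l\ge3}u_lw_l .
\]
There are $O(R^\eps)$ solutions $(u_2,w_2)$ if $\Delta\neq0$, and $O(R)$ solutions if $\Delta=0$. Now $\Delta$ is a polynomial of degree two in the fixed variables, and it is non-zero because $u_3w_3$ has coefficient $-(g'_1)^2$. Hence it vanishes for $O(R^{2d-4})$ of their values. The total is $O(R^{2d-3+\eps})$.
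\end{proof}

\subsection{Arbitrary matrices}
If $|z|\le R$, then $|y_j|\ll R$ for every $j$. We will apply the previous lemmas with $R$ replaced by a constant multiple, without further comment. Theorem \ref{thm: count}(i) is the case $F=0$ of the next result.

\begin{proposition}\label{prop: relative count}
Let $F$ be a space of linear forms and let $n=N-\dim F$. Prescribe the values of $\ell(z)$ for $\ell\in F$. The number of integer points $z\in Q^\circ$ with $|z|\le R$ and with these values is $O(R^{n(d-1)})$ if $d\ge3$, and $O(R^n(\log R)^{\lfloor n/2\rfloor})$ if $d=2$. The implied constants depend only on $\alpha$, $d$ and $F$.
\end{proposition}
\begin{proof}
Fix an ordering $j_1,\dots,j_N$, with rank profile $(r_1,\dots,r_N)$ relative to $F$. We choose the pairs $(z_{j_i},y_{j_i})$ in this order. Before the $i$-th step, the values of all forms of $F_{i-1}$ are known, so Lemma \ref{lemma: steps} applies.

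If $r_i=0$, there is at most one choice. If $r_i=1$, we can take $\lambda,\mu\in\Z$, and then $p$ is an integer vector with $|p|\ll R$. There are $O(R^{d-1})$ choices, by Lemma \ref{lemma: pairs}(i) in case (a) and by Lemma \ref{lemma: quadrics}(i) in case (b). If $r_i=2$, then Lemma \ref{lemma: pairs}(iii) gives $O(R^{2(d-1)})$ choices, with an extra factor $\log R$ when $d=2$.

We multiply these bounds. By \eqref{eq: sum of ranks}, the ranks add up to $n$, and at most $\lfloor n/2\rfloor$ of them are equal to two.
\end{proof}

\begin{remark}
The restriction to $Q^\circ$ is necessary. For the matrix of Example \ref{example: bipartite}, the set $Q$ contains the linear space $y_1=\dots=y_N=0$. Its dimension is $(N-2)d$, which exceeds $N(d-1)$ when $N>2d$.
\end{remark}

\subsection{Irreducible matrices}
We now prove Theorem \ref{thm: count}(ii). There are two cases, according to whether steps of rank one are available.

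\begin{lemma}\label{lemma: rank one step}
Let $d\ge3$ and let $\alpha$ be irreducible. Suppose that for every index $j$ there is an ordering which starts with $j$ and has a step of rank one. Then $M_\alpha(R)\ll R^{N(d-1)-1+\eps}$.
\end{lemma}
\begin{proof}
Let $z$ be counted by $M_\alpha(R)$. The smallest height of the $2N$ vectors $z_1,y_1,\dots,z_N,y_N$ lies in $[H,2H)$ for a power of two $H\ll R$, and it is attained by $z_j$ or $y_j$ for some $j$. There are $O(\log R)$ possibilities for $(H,j)$. We fix one of them, and count the corresponding points along an ordering which starts with $j$ and has a step of rank one.

The first step has rank two. By Lemma \ref{lemma: pairs}(ii) and since $d\ge3$, the number of choices for $(z_j,y_j)$ is
\[
O(H^{d-2}R^d)=O\bigl(R^{2(d-1)}\cdot H/R\bigr).
\]
Next, consider one step of rank one. In case (a) of Lemma \ref{lemma: steps}, the determined vector has height at least $H$, so Lemma \ref{lemma: pairs}(i) gives $O(R^{d-1}/H)$ choices. In case (b), Lemma \ref{lemma: quadrics}(i) gives $O(R^{d-2+\eps/2})$ choices. Both bounds are $O(R^{d-1+\eps/2}/H)$.

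Every other step of rank $r$ has $O(R^{r(d-1)})$ choices, as in the proof of Proposition \ref{prop: relative count}. In the product $H$ cancels, and we obtain $O(R^{N(d-1)-1+\eps/2})$. We conclude by summing over $(H,j)$.
\end{proof}

\begin{lemma}\label{lemma: no rank one step}
Let $d\ge3$, $N\ge3$ and let $\alpha$ be irreducible. Suppose that there is an index $j$ such that no ordering starting with $j$ has a step of rank one. Then $M_\alpha(R)\ll R^{N(d-1)-1+\eps}$.
\end{lemma}
\begin{proof}
Fix an ordering starting with $j$, and let $B$ be the set of indices whose step has rank two. Then $j\in B$, $|B|=N/2$, and the space of all linear forms is $\bigoplus_{i\in B}E_i$. For $k\notin B$ and $i\in B$, let $\pi_{ki}\colon E_k\to E_i$ be the projection given by this decomposition. Suppose $i\neq j$, and consider an ordering which lists first $j$, then the other elements of $B\setminus\{i\}$, and then $k$. The rank of the step of $k$ equals the rank of $\pi_{ki}$. Hence, for $i\neq j$, the map $\pi_{ki}$ is either zero or invertible.

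We claim that there is $k\notin B$ such that $\pi_{ki}\neq0$ for at least two indices $i\in B$. Otherwise, each of $E_1,\dots,E_N$ coincides with one of the $N/2$ planes $E_i$, $i\in B$. Each of these planes contains at most two of the coordinates $x_1,\dots,x_N$, so each occurs exactly twice among $E_1,\dots,E_N$. Thus $E_j=E_k=\langle x_j,x_k\rangle$ for some $k\ne j$. Then $\xi_j,\xi_k\in\langle x_j,x_k\rangle$, so no edge of the graph of $\alpha$ leaves $\{j,k\}$. This is impossible, because $\alpha$ is irreducible and $N\ge3$.

Take $k$ as in the claim, and choose $i\in B\setminus\{j\}$ with $\pi_{ki}\ne0$. Then $\pi_{ki}$ is invertible, and
\[
x_k=\lambda x_i+\mu\xi_i+\ell,\qquad\xi_k=\lambda'x_i+\mu'\xi_i+\ell',\qquad\lambda\mu'-\lambda'\mu\neq0,
\]
where the forms $\ell,\ell'\in\bigoplus_{l\in B\setminus\{i\}}E_l$ are not both zero. We apply Proposition \ref{prop: relative count} with $F=\langle\ell,\ell'\rangle$. It shows that the points with $\ell(z)=\ell'(z)=0$ contribute $O(R^{(N-1)(d-1)})$, which is within the required bound.

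To count the other points, first choose the pairs $(z_l,y_l)$ for $l\in B\setminus\{i\}$. By Lemma \ref{lemma: pairs}(iii), there are $O(R^{(N-2)(d-1)})$ choices. They determine $p=\ell(z)$ and $p'=\ell'(z)$, which are not both zero. The point $z$ is now determined by $(u,w)=(z_i,y_i)$, so it suffices to show that there are $O(R^{2d-3+\eps})$ choices for this pair. The vectors $u$ and $w$ are non-zero and satisfy $u\cdot w=0$. Therefore the equation $\omega_k(z)=0$ becomes
\begin{equation}\label{eq: extra equation}
\lambda\lambda'\,u\cdot u+\mu\mu'\,w\cdot w+(\lambda p'+\lambda'p)\cdot u+(\mu p'+\mu'p)\cdot w+p\cdot p'=0 .
\end{equation}
After multiplication by a positive integer depending only on $\alpha$, its coefficients are integers of size $O(R^2)$.

If $\mu\mu'\neq0$, then for each of the $O(R^d)$ values of $u$ there are $O(R^{d-3+\eps})$ values of $w$, by Lemma \ref{lemma: quadrics}(ii). If $\lambda\lambda'\neq0$, we exchange the roles of $u$ and $w$. If $\lambda\lambda'=\mu\mu'=0$, then \eqref{eq: extra equation} is linear in $(u,w)$. Its linear part is non-zero, because $\lambda\mu'-\lambda'\mu\ne0$ and $(p,p')\neq(0,0)$. In this case we conclude by Lemma \ref{lemma: quadrics}(iii).
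\end{proof}

Every irreducible matrix with $N\ge3$ satisfies the hypothesis of Lemma \ref{lemma: rank one step} or that of Lemma \ref{lemma: no rank one step}. This completes the proof of Theorem \ref{thm: count}.

\begin{proof}[Proof of Corollary \ref{corol: sums}]
The set $Q^\circ$ is invariant under non-zero scalars. We split \eqref{eq: sums} according to the integer $k\ge0$ such that $2^k\le\max\{1,|z|\}<2^{k+1}$, and obtain
\[
|S_{L,N}(\Phi)|\le L^{N(1-d)}\sum_{k\ge0}2^{-kr}M_\alpha(2^{k+1}L).
\]
Since $r>N(d-1)$, the first statement follows from Theorem \ref{thm: count}(i). The function $M_\alpha$ is the product of the corresponding functions of the connected components of the graph. For the second statement, we apply Theorem \ref{thm: count}(ii) to a component with at least three vertices, and Theorem \ref{thm: count}(i) to the others; if there is an isolated vertex, then $Q^\circ$ is empty. The constants can be chosen independently of $\alpha$, because there are finitely many sign matrices of size $N$.
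\end{proof}

We conclude by showing to what extent the exponents of Theorem \ref{thm: count} are optimal.

\begin{example}\label{example: star}
Let $d\ge3$ and let $R$ be large. Set $\alpha_{1j}=-\alpha_{j1}=1$ for $j\ge2$, and let all other entries be zero. A point of $Q^\circ$ consists of a non-zero vector $z_1$ and of non-zero vectors $z_2,\dots,z_N$ which are orthogonal to $z_1$ and have non-zero sum.

If $z_1$ is a multiple of the first coordinate vector, then its orthogonal hyperplane contains $\gg R^{d-1}$ integer points of norm at most $R$. Hence $M_\alpha(R)\gg R^{1+(N-1)(d-1)}$. For any $z_1$ with $|z_1|\le R$, the function $w\mapsto z_1\cdot w$ takes $O(R^2)$ values on the integer points of $[0,R]^d$. So some value is taken $\gg R^{d-2}$ times, and by taking differences we find $\gg R^{d-2}$ vectors of norm at most $R$ orthogonal to $z_1$. Hence $M_\alpha(R)\gg R^{d+(N-1)(d-2)}$. Altogether,
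\[
M_\alpha(R)\gg R^{N(d-1)-\min\{N,d\}+2}.
\]
When $d=3$ or $N=3$, this matches Theorem \ref{thm: count}(ii) up to the factor $R^\eps$. When $N$ is even, a direct sum of $N/2$ copies of the matrix of size two attains the bound of Theorem \ref{thm: count}(i).
\end{example}

\end{document}
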